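\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf On the fixed points of the smoothing transform\\[3pt] in a random environment}
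\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textit{Abstract.} We extend the Durrett--Liggett theorem on nonnegative fixed points of the smoothing transform to stationary ergodic environments, with no moment assumption on the fixed point. In the regular case, existence is equivalent to a coboundary condition, and all fixed points are identified. In the boundary case with bounded non-lattice weights, there is at most one fixed point up to scaling. For independent environments we obtain a necessary and sufficient condition which covers both cases. It shows that any fluctuation of the drift destroys the critical fixed point.

\textit{Keywords:} Smoothing transform; random environment; branching random walk; coboundary; derivative martingale.

AMS Subject Classification: 60J80, 60K37, 37H99
\end{quote}

\section{Introduction}
This note is concerned with the distributional equation $X\stackrel{d}{=}\sum_i T_iX_i$ when the law of the weights $(T_i)$ changes from one generation to the next according to a random environment. We decide when it has a nonnegative solution other than zero and describe the solutions, including those with infinite mean.

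For a constant environment the theory is classical. Solutions with finite mean were characterized by Kahane and Peyri\`ere \cite{KP} and Biggins \cite{B}. Durrett and Liggett \cite{DL} removed the restriction on the mean. For a bounded number of weights and $m(\be)=E\sum_iT_i^\be$ with $m(0)>1$, they showed that a nontrivial solution exists if and only if $m(\al)=1$ for some $\al\in(0,1]$, and that in the non-lattice case it is unique up to scaling. The hypotheses were later weakened in \cite{L,BK97,BK05,ABM}.

Our aim is the corresponding result for the equation
\begin{equation}\label{eq:fix}
\varphi_\om(t)=E_\om\prod_i\varphi_{\te\om}(tT_i),\qquad t\ge0,
\end{equation}
where $\te$ is an ergodic automorphism of $(\Om,P)$, the law of the weights depends on $\om$, and each $\varphi_\om$ is the Laplace transform of a probability measure on $[0,\infty)$. Particular solutions are known. Limits of additive martingales were studied in \cite{BK04,K}. For independent environments with $E_\om\sum_iT_i=1$, Hong and Zhang \cite{HZ} characterized the solutions with finite annealed mean, and they pointed out that there seem to be essential difficulties in carrying over the infinite mean theory of \cite{DL}. Hong and Liang \cite{HL} constructed the limit of the derivative martingale when almost every environment is in the boundary case. These papers require weaker moments of the weights than we do, but they do not determine the set of all solutions.

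Set $m_\om(\be)=E_\om\sum_iT_i^\be$ and $\La(\be)=\int\log m_\om(\be)\,dP$. We first show that a nontrivial solution can exist only if $\La$ has a zero in $(0,1]$ (Theorem \ref{th:none}). Let $\al$ be the smallest one. In contrast to the constant case, the existence of $\al$ is far from sufficient. In the regular case $\La'(\al)<0$, and for weights which are not degenerate, a nontrivial solution exists if and only if
\[ m_\om(\al)=h(\om)/h(\te\om)\]
for a positive measurable function $h$. All solutions are then mixtures of stable or semistable laws (Theorem \ref{th:reg}). In the boundary case $\La'(\al)=0$, we prove for bounded non-lattice weights that any two nontrivial solutions differ by a constant change of scale (Theorem \ref{th:uni}).

For independent environments this leads to a complete answer (Theorem \ref{th:iid}). A nontrivial solution exists if and only if
\[
m_\om(\al)=1\ \text{a.s.},\quad\text{and either}\quad \int m_\om'(\al)\,dP<0\quad\text{or}\quad m'_\om(\al)=0\ \text{a.s.}
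\]
So there is no solution if $m'_\om(\al)$ vanishes on average without vanishing almost surely. The boundary case is treated only for bounded non-lattice weights, and in that case we have no existence criterion for dependent environments.

The proofs draw on several known ideas. Linearization goes back to \cite{DL}, and the use of multiplicative martingales and endogenous solutions to \cite{BK97,ABM}. As in the theory of random Ruelle operators (see e.g.\ \cite{S}), we ask for estimates only at returns of the environment to a good set, and we integrate logarithms of quotients along $\te$. Lemma \ref{lem:switch} uses a decomposition of the steps as in Mineka's coupling \cite{M}. The counting of non-crossing paths in Theorem \ref{th:uni} and the bound on influences in Lemma \ref{lem:nec} are in the spirit of \cite{LN} and \cite{NP}, respectively.

\section{Preliminaries}
Let $\te$ be an ergodic automorphism of the probability space $(\Om,P)$. Assume that to each $\om$ there is attached, in a measurable way, a law for a sequence $T=(T_1,T_2,\dots)$ of nonnegative numbers. We write $P_\om,E_\om$ for probability and expectation in the environment $\om$, and $\bbP=\int P_\om\,dP$ and $\bbE$ for their averages. Sums and products over $i$ run over the $N$ indices with $T_i>0$, and $V_i:=-\log T_i$. Statements about $\om$ are meant for almost every $\om$.

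A \emph{fixed point} is a measurable family $(\mu_\om)$ of probability measures on $[0,\infty)$ whose Laplace transforms satisfy (\ref{eq:fix}). The following three conditions are assumed throughout.
\begin{itemize}
\item[(M1)] For some $p\in(1,2]$, $\int\log^+B_\om\,dP<\infty$, where $B_\om:=E_\om(N+\sum_iT_i)^p$.
\item[(M2)] $\int\log c_\om\,dP>-\infty$, where $c_\om:=E_\om\min(1,\max_iT_i)$.
\item[(M3)] $\La(0)>0$.
\end{itemize}
In the boundary case we will add a fourth.
\begin{itemize}
\item[(B)] There are constants $N_0$ and $R>0$ with $N\le N_0$ and $|V_i|\le R$ a.s.
\end{itemize}
The set where $\mu_\om=\de_0$ is invariant. If it is null, the fixed point is \emph{nontrivial}. For $0\le\be\le p$ we have $c_\om^2\le m_\om(\be)\le B_\om$. Hence $\La$ is convex and continuous on $[0,p]$, and $\La'=\int m'_\om/m_\om\,dP$ is continuous on $(0,p)$. If $\La$ has a zero in $(0,1]$, then $\al$ is the smallest one, so that $\La'(\al)\le0$.

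Attach to each finite word $v$ an independent sequence of weights whose law is the one belonging to $\te^{|v|}\om$. The word $v$ is a \emph{particle} if the product of the weights on the path from the root to $v$ is positive, and this product is denoted by $e^{-V(v)}$. Sums, products and minima over $|v|=n$ refer to particles, and $\cF_n$ is generated by the weights attached to words of length less than $n$. If $Z$ is a function of $\om$ and the weighted tree, then $Z^{(v)}$ is the same function of $\te^{|v|}\om$ and the subtree at $v$.

Set $M_n(\be):=\prod_{k<n}m_{\te^k\om}(\be)$ and $Q^\be_\om:=m_\om(\be)^{-1}E_\om\sum_ie^{-\be V_i}\de_{V_i}$. If $S_n$ is a sum of independent steps with laws $Q^\be_\om,\dots,Q^\be_{\te^{n-1}\om}$, then
\begin{equation}\label{eq:mto}
E_\om\sum_{|v|=n}f(V(v))=M_n(\be)\,E_\om\big[e^{\be S_n}f(S_n)\big],
\end{equation}
and likewise for functions of the whole path. For $0<\be<p$ the steps are stationary and ergodic under $\bbP$, with mean $-\La'(\be)$. Unless stated otherwise, $S_n$ refers to $\be=\al$. The \emph{additive martingale} is $W_n:=M_n(\al)^{-1}\sum_{|v|=n}e^{-\al V(v)}$, and $W$ is its limit.

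Let $X,X'$ be independent with law $Q_\om^0$ given $\om$. Let $\Delta$ be the support of $X-X'$ under $\bbP$, and $G$ the closed subgroup of $\bbR$ generated by $\Delta$. The set $\Delta$ is symmetric and does not change if $Q^0_\om$ is replaced by $Q^\be_\om$. The weights are \emph{non-lattice} if $G=\bbR$. Note that $G=\{0\}$ only if all positive weights are equal to a number which is determined by $\om$.

We use two classical results. By the Kolmogorov--Rogozin inequality \cite{R} and the ergodic theorem, if $G\ne\{0\}$ then
\begin{equation}\label{eq:KR}
\sup_zP_\om(|S_n-z|\le b)\to0\quad\text{for each }b>0.
\end{equation}
By Atkinson's theorem \cite{A}, if $\int f\,dP=0$ and $P(A)>0$, then for a.e.\ $\om\in A$ there are infinitely many $n$ with $\te^n\om\in A$ and $|\sum_{k<n}f(\te^k\om)|\le1$.

Finally, a positive function $K$ is \emph{tempered} if $n^{-1}\log K(\te^n\om)\to0$. This holds if $\log K$ is integrable. It also holds if $\log K\circ\te-\log K$ has an integrable positive part, because the Birkhoff averages of this difference then converge a.s., and they tend to $0$ in probability.

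\section{Tail estimates and linearization}
In this section $(\mu_\om)$ is a nontrivial fixed point. Let $Y_x$ be a Poisson variable with random mean $e^{-x}X$, where $X$ has law $\mu_\om$, and set
\[
u_\om(x):=P_\om(Y_x\ge1)=1-\varphi_\om(e^{-x}),\quad r_\om(x):=P_\om(Y_x=1),\quad s_\om(x):=P_\om(Y_x\ge2).
\]
Equation (\ref{eq:fix}) says that $Y_x$ is distributed as a sum of conditionally independent variables $Y^{(i)}_{x+V_i}$ belonging to the environment $\te\om$. Differentiation gives
\begin{equation}\label{eq:der}
u'=-r,\qquad (e^xu)'=e^xs,\qquad -2s\le s'\le0,\qquad 0\le(e^xr)'\le2e^xs.
\end{equation}
In particular, $e^xu_\om(x)$ is increasing, and $\log u_\om$ and $\log s_\om$ are decreasing and $2$-Lipschitz. By keeping only the largest weight we obtain
\begin{equation}\label{eq:har}
u_\om(x)\ge c_\om u_{\te\om}(x).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $0<\be<p$, $b:=-\La'(\be)$ and $\ga>0$ satisfy $\La(\be)+\be b>\ga b^+$. Then $K_\ga(\om):=\sup_xe^{\ga x}u_\om(x)$ is finite and tempered.
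\end{lemma}
\begin{proof}
Choose $\ep,\ka>0$ such that $\La(\be)+\be(b-\ep)>\ga b'+\ka$, where $b':=b^++\ep$. Let $N_\ell$ be the number of particles with $|v|=\ell$ and $V(v)\le b'\ell$. By (\ref{eq:mto}),
\[E_\om N_\ell\ge M_\ell(\be)e^{\be(b-\ep)\ell}P_\om(|S_\ell-b\ell|\le\ep\ell),\]
where $S_\ell$ refers to $\be$. By the ergodic theorem, this exceeds $2e^{(\ga b'+\ka)\ell}$ with $P$-probability tending to one. Iteration of (\ref{eq:fix}) gives $u_\om(x)\ge E_\om[1-(1-t)^{N_\ell}]$ with $t=u_{\te^\ell\om}(x+b'\ell)$. As $t\to0$ for $x\to\infty$, the right hand side is at least $tE_\om N_\ell/2$ for large $x$. So there are sets $\Om_\ell$ with $P(\Om_\ell)\to1$ and numbers $x_\ell$ such that
\[
u_\om(x)\ge e^{(\ga b'+\ka)\ell}\,u_{\te^\ell\om}(x+b'\ell)\qquad(\om\in\Om_\ell,\ x\ge x_\ell).
\]
For $z\in\bbR$ consider the bounded function
\[f_z(\om):=\log^+\Big(e^{-\ga(x_\ell+b'\ell)}\sup_{x\le z}e^{\ga x}u_\om(x)\Big).\]
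On $\Om_\ell$ we have $f_z\circ\te^\ell\le(f_z-\ka\ell)^+$. By (\ref{eq:har}), $f_z\circ\te^\ell\le f_z+\sum_{k<\ell}|\log c_{\te^k\om}|$ everywhere. Since $f_z\circ\te^\ell-f_z$ has integral zero,
\[
\ka\ell\,P\big(\Om_\ell\cap\{f_z\ge\ka\ell\}\big)\le\sum_{k<\ell}\int_{\Om\setminus\Om_\ell}|\log c_{\te^k\om}|\,dP=o(\ell),
\]
uniformly in $z$. Hence there is $\ell$ with $P(f_z\ge\ka\ell)\le1/2$ for all $z$, and $K_\ga$ is finite with positive probability. By (\ref{eq:har}), $K_\ga(\te\om)\le K_\ga(\om)/c_\om$. So $K_\ga$ is a.s.\ finite by ergodicity, and it is tempered.
\end{proof}

\begin{theorem}\label{th:none}
If $\La>0$ on $[0,1]$, then there is no nontrivial fixed point.
\end{theorem}
\begin{proof}
As $e^xu_\om(x)$ is positive and increasing, it suffices to verify the hypothesis of Lemma \ref{lem:tail} for some $\ga>1$. If $\La'(1)<0$, take $\be=\ga$ slightly larger than $1$. If $\La'(\be)=0$ for some $\be\in(0,1]$, take this $\be$ and any $\ga$. Otherwise $\La'>0$ on $(0,1]$. Then $b^+=0$, and $\La(\be)+\be b\ge2\La(\be)-\La(2\be)>0$ for small $\be$.
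\end{proof}

From now on we assume that $\al$ exists. For $0<\ga<\al$ we have $\La(\ga)>0>\La'(\ga)$. So Lemma \ref{lem:tail} applies with $\be=\ga$, and
\begin{equation}\label{eq:tail}
u_\om(x)\le K_\ga(\om)e^{-\ga x}\qquad(x\in\bbR,\ 0<\ga<\al).
\end{equation}

Let $f$ stand for $u$ or $s$, and let $J$ be the number of $i$ with $Y^{(i)}_{x+V_i}\ge1$. Then $f_\om(x)$ and $E_\om\sum_if_{\te\om}(x+V_i)$ differ by at most $E_\om[J;J\ge2]$. Given $T$, the expectation of $J\1_{J\ge2}$ is at most $\min(\sigma,\sigma^2)\le\sigma^p$, where $\sigma=\sum_iu_{\te\om}(x+V_i)$. For $0<\be<p\al$, the difference is therefore at most $C_\be(\om)e^{-\be x}$, with the tempered function $C_\be(\om):=K_{\be/p}(\te\om)^pB_\om$. By iteration,
\begin{equation}\label{eq:lin}
|L_nf(x)-f_\om(x)|\le e^{-\be x}\sum_{k<n}M_k(\be)C_\be(\te^k\om),\qquad
L_nf(x):=E_\om\sum_{|v|=n}f_{\te^n\om}(x+V(v)).
\end{equation}
Note that $L_nu$ is increasing in $n$. The next lemma takes the place of the Choquet--Deny theorem.

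\begin{lemma}\label{lem:switch}
Let $f\in\{u,s\}$, $y\in\Delta$ and $\eta>0$. There is $c>0$ such that, for each sufficiently small $\ep>0$, a.e.\ $\om$ and all large $n$,
\[
e^{\al y}L_nf(x+y)\le(1+\eta)L_nf(x)+e^{-(\al-\ep)x-cn}\qquad\text{for all }x\in\bbR.
\]
\end{lemma}
\begin{proof}
Set $g(z):=e^{\al z}f_{\te^n\om}(x+z)$, so that $\log g$ is $2$-Lipschitz. By (\ref{eq:mto}),
\[L_nf(x)=M_n(\al)E_\om g(S_n),\qquad e^{\al y}L_nf(x+y)=M_n(\al)E_\om g(S_n+y).\]
Fix $\de\in(0,1/2)$ with $e^{2\de}(1+2\de)\le(1+\eta)(1-2\de)$. Realize the $k$-th step as $X_k^{\sigma_k}$, where $X_k^0,X_k^1$ have law $Q^\al_{\te^k\om}$, the $\sigma_k$ are fair bits, and all are independent. Let $I$ be the set of $k<n$ with $|X^1_k-X^0_k-y|<\de$. Put $J:=\#I$ and $J_1:=\#\{k\in I:\sigma_k=1\}$.

If $\sigma'$ arises from $\sigma$ by changing one bit in $I$ from $0$ to $1$, then $g(S_n(\sigma)+y)\le e^{2\de}g(S_n(\sigma'))$. Summing over all such pairs, with the $X_k^0,X_k^1$ fixed, gives
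\[
\sum_\sigma(J-J_1)\,g(S_n+y)\le e^{2\de}\sum_\sigma J_1\,g(S_n).
\]
Since $y\in\Delta$, we have $\pi:=\bbP(|X_0^1-X_0^0-y|<\de)>0$. Let $F$ be the event that $J\le\pi n/2$ or $|J_1-J/2|>\de J$. By the ergodic theorem and Hoeffding's inequality, $P_\om(F)\le e^{-6cn}$ for large $n$, where $c>0$ depends only on $\pi$ and $\de$. Dividing the last display by $J$, and using $g(S_n+y)\le e^{2|y|}g(S_n)$ on $F$, we obtain a constant $C$ with
\[
E_\om g(S_n+y)\le(1+\eta)E_\om g(S_n)+CE_\om[g(S_n);F].
\]
By (\ref{eq:tail}), $g(z)\le K_{\al-\ep}(\te^n\om)e^{-(\al-\ep)x}e^{\ep z}$. Moreover, $E_\om e^{2\ep S_n}=M_n(\al-2\ep)/M_n(\al)$. So the Cauchy--Schwarz inequality yields
\[
M_n(\al)E_\om[g(S_n);F]\le K_{\al-\ep}(\te^n\om)\,e^{-(\al-\ep)x}\big(M_n(\al)M_n(\al-2\ep)\big)^{1/2}e^{-3cn}.
\]
The assertion follows for every small $\ep$ with $\La(\al-2\ep)<2c$.
\end{proof}

\begin{proposition}\label{prop:rv}
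Assume that $G=\bbR$, and let $f\in\{u,s\}$ and $\eta,R>0$. There are $\de>0$ and a finite measurable function $x_0$ such that
\[
|e^{\al y}f_\om(x+y)-f_\om(x)|\le\eta f_\om(x)+e^{-(\al+\de)x}\qquad(x\ge x_0(\om),\ |y|\le R).
\]
\end{proposition}
\begin{proof}
Fix $\be\in(\al,p\al)$ and $a>0$ with $a(|\La(\be)|+1)<(\be-\al)/2$. For $n=\lfloor ax\rfloor$ and $x\to\infty$, the error in (\ref{eq:lin}) is $O(e^{-(\al+\be)x/2})$, both at $x$ and at $x+y$. For $y\in\Delta$, Lemma \ref{lem:switch} with $\ep<ca/2$ now gives $\de>0$ such that
\[
e^{\al y}f_\om(x+y)\le(1+\eta)f_\om(x)+e^{-(\al+\de)x}\qquad\text{for all large }x.
\]
The set of $y$ for which such an estimate holds for every $\eta$ is closed under addition and contains $\Delta=-\Delta$. It is therefore dense. As $\log f_\om$ is Lipschitz, a finite net makes the estimate uniform in $|y|\le R$. The lower bound follows by exchanging $x$ and $x+y$.
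\end{proof}

\section{The regular case}
Recall that the Bernstein functions with $\psi(0+)=0$ are the Laplace exponents of subordinators, and that finite pointwise limits of Bernstein functions are again Bernstein functions (see \cite{SSV}). We call a measurable family $(\psi_\om)$ of nonzero Bernstein functions \emph{admissible} if $H_\om(x):=e^{\al x}\psi_\om(e^{-x})$ is $G$-periodic and
\[\psi_\om(t)=E_\om\sum_i\psi_{\te\om}(tT_i).\]
Under $P_\om$, all $V_i$ a.s.\ lie in a single coset of $G$, which depends only on $\om$. Given periodicity, the last equation is hence equivalent to
\begin{equation}\label{eq:H}
H_\om(x)=m_\om(\al)H_{\te\om}(x+V_i)\quad\text{a.s., for all }i.
\end{equation}

\begin{theorem}\label{th:reg}
Assume that $G\ne\{0\}$ and $\La'(\al)<0$. Then $E_\om W=1$, and the following holds.
\begin{enumerate}
\item The formula $\varphi_\om(t)=E_\om\exp(-\psi_\om(t)W)$ defines a bijection from the admissible families onto the nontrivial fixed points. Moreover, $1-\varphi_\om(t)=\psi_\om(t)+O(t^\be)$ for some $\be>\al$.
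\item A nontrivial fixed point exists if and only if $m_\om(\al)=h(\om)/h(\te\om)$ for some measurable $h:\Om\to(0,\infty)$.
\item If such an $h$ exists and $G=\bbR$ or $\al=1$, then the nontrivial fixed points are given by $\varphi_\om(t)=E_\om\exp(-c\,h(\om)t^\al W)$, with a constant $c>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\be\in(\al,p\al)$ with $\La(\be)<0$ and set $q:=\be/\al\in(1,2)$. The inequality of von Bahr and Esseen \cite{BE} gives
\[
E_\om|W_{n+1}-W_n|^q\le2M_n(\be)M_n(\al)^{-q}\big(1+B_{\te^n\om}c_{\te^n\om}^{-4}\big),
\]
which decays exponentially. Hence $W_n\to W$ in $L^q(P_\om)$ and $E_\om W=1$. Also, $W=m_\om(\al)^{-1}\sum_iT_i^\al W^{(i)}$.

If $\psi$ is admissible, then (\ref{eq:H}) gives $\sum_i\psi_{\te\om}(tT_i)W^{(i)}=\psi_\om(t)W$. So $E_\om\exp(-\psi_\om(t)W)$ solves (\ref{eq:fix}). It is the Laplace transform of a subordinator at the independent time $W$, it is nontrivial, and it determines $\psi$.

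Conversely, let $\varphi$ be a nontrivial fixed point. The series $\Gamma(\om):=\sum_{k\ge0}M_k(\be)C_\be(\te^k\om)$ converges, since $\La(\be)<0$. By (\ref{eq:lin}), the increasing limit $\psi_\om(t):=\lim_nL_nu(-\log t)$ satisfies
\begin{equation}\label{eq:psi}
0\le\psi_\om(t)-(1-\varphi_\om(t))\le\Gamma(\om)t^\be .
\end{equation}
It is a nonzero Bernstein function, and $\psi_\om(t)=E_\om\sum_i\psi_{\te\om}(tT_i)$ by monotone convergence. Letting $n\to\infty$ and then $\eta\to0$ in Lemma \ref{lem:switch}, we get $H_\om(x+y)\le H_\om(x)$ for all $y$ in a countable dense subset of $\Delta$. By continuity and symmetry of $\Delta$, the function $H_\om$ is $G$-periodic. So $\psi$ is admissible, and $H_\om$ is bounded because $\bbR/G$ is compact.

By (\ref{eq:H}), $\sum_{|v|=n}\psi_{\te^n\om}(te^{-V(v)})=\psi_\om(t)W_n$. By (\ref{eq:psi}) and $0\le e^{-z}-1+z\le z^q$, we have
\[|\varphi_\om(t)-e^{-\psi_\om(t)}|\le\Gamma'(\om)t^\be,\qquad \Gamma'(\om):=\Gamma(\om)+\|H_\om\|_\infty^q.\]
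Iterating (\ref{eq:fix}) and comparing the products factor by factor, we arrive at
\[
\big|\varphi_\om(t)-E_\om e^{-\psi_\om(t)W_n}\big|\le\Gamma'(\te^n\om)M_n(\be)t^\be .
\]
By Poincar\'e recurrence, the right hand side tends to zero along a subsequence. This proves the first assertion.

If $\psi$ is admissible and $h(\om)$ is the mean of $H_\om$ over $\bbR/G$, then $h(\om)=m_\om(\al)h(\te\om)$ by (\ref{eq:H}). Conversely, for any such $h$ the family $h(\om)t^\al$ is admissible. This proves the second assertion. Finally, $H_\om$ is constant if $G=\bbR$, and also if $\al=1$, because it is then monotone and periodic. By ergodicity, $h$ is unique up to a constant factor.
\end{proof}

\begin{remark}
The hypothesis $G\neq\{0\}$ cannot be omitted. Suppose that $T_i\in\{0,\tau(\om)\}$ and $\al<1$. Set $\tau_n:=\prod_{k<n}\tau(\te^k\om)$, and extend $\tau_n$ and $M_n(0)$ as cocycles to negative $n$. Since $\La(1)<0<\La(0)$, the series $\psi_\om(t):=\sum_{n\in\mathbb Z}M_n(0)(1-e^{-t\tau_n})$ converges. It satisfies $\psi_\om(t)=m_\om(0)\psi_{\te\om}(t\tau(\om))$. So $E_\om\exp(-\psi_\om(t)W)$ is a nontrivial fixed point, whether or not $m_\om(\al)$ is a coboundary.
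\end{remark}

\section{Uniqueness in the boundary case}
If $\La'(\al)=0$, then the series $\Gamma$ is no longer available, and we work on the tree instead. Throughout this section, $G=\bbR$ and $\La'(\al)=0$. An \emph{endogenous solution} is a measurable function $Z$ of $\om$ and the weighted tree, with values in $[0,\infty)$ and not a.s.\ zero, such that $Z=\sum_iT_i^\al Z^{(i)}$ a.s. For any such $Z$, the family $E_\om\exp(-t^\al Z)$ is a nontrivial fixed point.

\begin{proposition}\label{prop:endo}
Each nontrivial fixed point is of the form $\varphi_\om(t)=E_\om\exp(-t^\al Z)$ for an endogenous solution $Z$.
\end{proposition}
\begin{proof}
The products $\Pi_n(x):=\prod_{|v|=n}(1-u_{\te^n\om}(x+V(v)))$ form a bounded martingale. Set $Z(x):=-\log\limsup_n\Pi_n(x)$. This function is decreasing in $x$, and for each $x$,
\[E_\om e^{-Z(x)}=1-u_\om(x),\qquad Z(x)=\sum_iZ^{(i)}(x+V_i)\ \text{ a.s.}\]
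By Markov's inequality for $W_n$ and by (\ref{eq:mto}), for $b>0$,
\[
P_\om\Big(\min_{|v|=n}\al V(v)+\log M_n(\al)\le b\Big)\le e^{-b}+e^bP_\om\big(|\al S_n+\log M_n(\al)|\le b\big).
\]
So, by (\ref{eq:KR}), $\min_{|v|=n}\al V(v)+\log M_n(\al)\to\infty$ in $P_\om$-probability.

Fix $y\in\bbR$ and $\eta\in(0,1)$, and take $\de$ and $x_0$ from Proposition \ref{prop:rv} with $f=u$ and $R>|y|$. The sets $\{x_0\le K,\ K_{\al/2}\le K\}$ exhaust $\Om$. By Atkinson's theorem, for a.e.\ $\om$ there is hence a sequence of times $n$ along which $x_0(\te^n\om)$, $K_{\al/2}(\te^n\om)$ and $|\log M_n(\al)|$ are bounded. Along a subsequence, $\min_{|v|=n}V(v)\to\infty$ a.s. Along this subsequence the factors of $\Pi_n(x)$ tend to $1$ uniformly, so that $Z(x)=\lim\sum_{|v|=n}u_{\te^n\om}(x+V(v))$ a.s. Furthermore,
\[\sum_{|v|=n}e^{-(\al+\de)V(v)}\le M_n(\al)W_n\,e^{-\de\min_{|v|=n}V(v)}\to0.\]
Summing the estimate of Proposition \ref{prop:rv} over the particles, we obtain
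\[(1-\eta)Z(0)\le e^{\al y}Z(y)\le(1+\eta)Z(0).\]
Hence, a.s., $Z(y)=e^{-\al y}Z(0)$ for all rational $y$, and by monotonicity for all $y$. Since $u_\om(y)\to0$ as $y\to\infty$, the variable $Z:=Z(0)$ is finite. It has the required properties.
\end{proof}

The weights $T_i^\al$ again satisfy our assumptions, now with $\al=1$, and the laws of an endogenous solution form a fixed point for them. When dealing with endogenous solutions, we therefore may assume that $\al=1$.

\begin{lemma}\label{lem:min}
If there is an endogenous solution, then there are sets $A_j$ increasing to $\Om$ such that, for each $j$, a.s.\ $\min_{|v|=n}V(v)\to\infty$ along the times $n$ with $\te^n\om\in A_j$. In particular, $\min_{|v|=n}V(v)\to\infty$ in $\bbP$-probability.
\end{lemma}
\begin{proof}
Let $\al=1$. If $Z$ is constant under $P_\om$, then it is constant under $P_{\te\om}$. So this happens either for almost no $\om$ or for almost all $\om$. In the latter case, $\sum_iT_i=m_\om(1)$ a.s., which gives $m'_\om(1)/m_\om(1)\le\log m_\om(1)$. Equality holds only if all positive weights are equal to $m_\om(1)$. As $\La'(1)=\La(1)$ and $G\ne\{0\}$, this case is impossible.

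Hence the sets $A_j:=\{\om:\sup_zP_\om(z\le Z\le z+1/j)\le1-1/j\}$ increase to $\Om$. Suppose that $\te^n\om\in A_j$ and that $V(v)\le x$ for some $|v|=n$. Since $Z=\sum_{|w|=n}e^{-V(w)}Z^{(w)}$, the conditional law of $Z$ given $\cF_n$ then gives mass at most $1-1/j$ to every interval of length $e^{-x}/j$. By martingale convergence these conditional laws tend weakly to $\de_Z$ a.s. So there are only finitely many such $n$.
\end{proof}

\begin{theorem}\label{th:uni}
Assume that $G=\bbR$, $\La'(\al)=0$ and $|V_i|\le R$ a.s. If $\varphi$ and $\tilde\varphi$ are nontrivial fixed points, then there is a constant $c>0$ with $\tilde\varphi_\om(t)=\varphi_\om(ct)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:endo}, we have to show that two endogenous solutions $Z,\tilde Z$ are proportional, and we may assume that $\al=1$. Set $\bar Z:=Z+\tilde Z$. Let $\nu_Z$ be the measure on the infinite rays $\xi=(\xi_n)$ of particles which gives mass $e^{-V(v)}Z^{(v)}$ to the rays through $v$.

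\emph{Step 1: Reduction to singular solutions.} The function $f(\xi):=\limsup_nZ^{(\xi_n)}/\bar Z^{(\xi_n)}$, with $0/0:=0$, is a version of $d\nu_Z/d\nu_{\bar Z}$. It does not change when we pass to a subtree. For $c\in(0,1)$, each of $\nu_{\bar Z}(f>c)$ and $\nu_{\bar Z}(f\le c)$ is therefore either a.s.\ zero or an endogenous solution. The associated measures are the restrictions of $\nu_{\bar Z}$ to these two sets. If for every $c$ one of the two vanishes, then $f$ is a deterministic constant and we are done. Otherwise we have found two endogenous solutions, again called $Z$ and $\tilde Z$, whose measures are carried by disjoint measurable sets of pairs (tree, ray). We show that this is impossible.

\emph{Step 2: Typical rays.} Set
\[
g_\om(x):=E_\om\big[(Z/\bar Z)(1-\exp(-e^{-x}\bar Z))\big],
\]
define $\tilde g_\om$ in the same way with $\tilde Z/\bar Z$, and put $\rho_\om:=\log(g_\om/\tilde g_\om)$. Both $\log g_\om$ and $\log\tilde g_\om$ have slopes in $[-1,0]$, so $\rho_\om$ is $1$-Lipschitz. Consider the finite, nonzero and mutually singular measures
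\[
\lambda_\om:=\Big(\int_0^1e^{-t\bar Z}dt\Big)\,\nu_Z(d\xi)\,dP_\om,\qquad
\tilde\lambda_\om:=\Big(\int_0^1e^{-t\bar Z}dt\Big)\,\nu_{\tilde Z}(d\xi)\,dP_\om .
\]
On the $\sigma$-algebra generated by $\cF_n$ and $\xi_n$, the density of $\lambda_\om$ with respect to $P_\om$ times counting measure is
\[
\pi_n(v)=\int_0^1E_\om\big[e^{-V(v)}Z^{(v)}\exp(-te^{-V(v)}\bar Z^{(v)})\,\big|\,\cF_n\big]\prod_{w\ne v}E_\om\big[\exp(-te^{-V(w)}\bar Z^{(w)})\,\big|\,\cF_n\big]\,dt .
\]
The integral of the first factor is $g_{\te^n\om}(V(v))$, and the product lies between $E_\om[e^{-\bar Z}|\cF_n]$ and $1$. This lower bound converges to $e^{-\bar Z}>0$. The same applies to the density $\tilde\pi_n$ of $\tilde\lambda_\om$. By singularity, $\tilde\pi_n(\xi_n)/\pi_n(\xi_n)\to0$ holds $\lambda_\om$-a.e., and the reverse quotient tends to zero $\tilde\lambda_\om$-a.e. Hence
\begin{equation}\label{eq:rho}
\rho_{\te^n\om}(V(\xi_n))\to+\infty\quad\lambda_\om\text{-a.e.},\qquad
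\rho_{\te^n\om}(V(\xi_n))\to-\infty\quad\tilde\lambda_\om\text{-a.e.}
\end{equation}
Next, apply (\ref{eq:tail}) to the laws of $\bar Z$. For $\de>0$ and small $\ep>0$,
\[
\lambda_\om(V(\xi_n)>\de n)\le E_\om\sum_{|v|=n}\1_{V(v)>\de n}\,g_{\te^n\om}(V(v))\le K_{1-\ep}(\te^n\om)M_n(1-2\ep)e^{-\ep\de n}.
\]
Since $\La(1-2\ep)=o(\ep)$, this is summable for small $\ep$. So $\limsup_nV(\xi_n)/n\le0$ holds $\lambda_\om$-a.e., and in the same way $\tilde\lambda_\om$-a.e.

\emph{Step 3: Counting paths.} Fix a set $A=A_j$ of positive measure from Lemma \ref{lem:min}. Given integers $K\le K'$, we say that $(x_n)_{n\ge0}$ is a \emph{$\pm$-path for $\om$} if
\begin{itemize}
\item $x_0=0$, $|x_{n+1}-x_n|\le R$ and $\limsup_nx_n/n\le0$,
\item $\pm\rho_{\te^n\om}(x_n)\ge2R$ for all $n\ge K$,
\item $x_n>2RK$ for all $n\ge K'$ with $\te^n\om\in A$.
\end{itemize}
By Step 2 and Lemma \ref{lem:min}, we can choose first $K$, then $K'$, and a set $A'\subset A$ of positive measure with the following property. For $\om\in A'$, the sequence $(V(\xi_n))$ is a $+$-path on a set of positive $\lambda_\om$-measure and a $-$-path on a set of positive $\tilde\lambda_\om$-measure.

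By the ergodic theorem, for a typical $\om$ there are times $n_1<n_2<\cdots$ with $\te^{n_k}\om\in A'$, $n_{k+1}-n_k\ge K'$ and $n_k=O(k)$. At time $n_k$, start a path of sign $(-1)^k$ for $\te^{n_k}\om$, and denote its position at time $n\ge n_k$ by $x^k_n$.

At time $n=n_{k+1}$ we have $x^k_n-x^{k+1}_n>2RK$. This difference changes by at most $2R$ in each step, so it is still positive at time $n_{k+1}+K$. From then on, the values of $\rho_{\te^n\om}$ at the two points differ by at least $4R$. Hence the difference has modulus at least $4R$ and cannot change sign. That is,
\[x^k_n\ge x_n^{k+1}+4R\qquad\text{for all }n\ge n_{k+1}+K.\]
At time $n=n_k+K$ it follows that $x^1_n\ge4R(k-1)-RK$. Since $n_k=O(k)$, this contradicts $\limsup_nx^1_n/n\le0$.
\end{proof}

\section{Independent environments}
Now let $(\Om,P)$ be a product space $\Xi^{\mathbb Z}$ with identical factors, let $\te$ be the shift, and let the law of $T$ depend only on $\om_0$. As in \cite{HZ}, fixed points are required to be \emph{adapted}, that is, to depend only on $\om_0,\om_1,\dots$. The solution $Z$ in Proposition \ref{prop:endo} is then adapted as well.

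In the next three lemmas we assume (B), $G=\bbR$, $\al=1$ and $\La'(1)=0$. We write $m(\om_0):=m_\om(1)$ and $d(\om_0):=-m'_\om(1)=E_\om\sum_iV_ie^{-V_i}$.

Suppose that $m\equiv1$. Then $S_n$ is, under $\bbP$, a random walk with bounded, centered and nondegenerate steps. For $b>0$, let $\tau$ be its first passage time below $-b$. Let $\cA_n$ be the set of particles in generation $n$ whose path has stayed in $[-b,\infty)$. For $\de>0$ we have $\bbE e^{-\de S_1}>1$ and
\[
\big(\bbE e^{-\de S_1}-1\big)\sum_{n<\ell}\bbE[e^{-\de S_n};\tau>n]=\bbE e^{-\de S_{\tau\wedge\ell}}-1\le e^{\de(b+R)}.
\]
Together with (\ref{eq:mto}) and the maximal inequality for $W_n$, this gives
\begin{equation}\label{eq:bar}
\sum_{n\ge0}\bbE\sum_{v\in\cA_n}e^{-(1+\de)V(v)}\le C(\de)e^{\de b},\qquad \bbP\big(\inf_vV(v)<-b\big)\le e^{-b}.
\end{equation}

The following lemma is essentially contained in \cite{HL}. As our hypotheses are slightly different, we include the short proof by truncation (cf.\ \cite{BK04}).

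\begin{lemma}\label{lem:D}
If $m\equiv1$ and $d\equiv0$, then $D_n:=\sum_{|v|=n}V(v)e^{-V(v)}$ converges a.s.\ to an endogenous solution $D$.
\end{lemma}
\begin{proof}
Since $\bbE\sum_{v\in\cA_n}e^{-V(v)}=\bbP(\tau>n)\to0$ and $b$ is arbitrary, $W=0$ a.s. Freeze each particle when its path first drops below $-b$. Let $D_n^b$ be the sum of $(V(v)+b+R)e^{-V(v)}$ over $\cA_n$ and the particles frozen up to time $n$. This is a nonnegative martingale with mean $b+R$. By (B), the conditional variance of its increment is at most a constant times $\sum_{v\in\cA_n}e^{-3V(v)/2}$. By (\ref{eq:bar}), it therefore converges a.s.\ and in $L^2(\bbP)$.

On $\{\inf_v V(v)\ge-b\}$ we have $D_n=D_n^b-(b+R)W_n$. So $D_n$ converges a.s.\ to some $D\ge0$. For $b=1$, the frozen particles contribute at most $R$ to the mean. The contribution of $\cA_n$ to $D^1_n$ hence has a limit with mean at least $1$. On $\{\inf_vV(v)\ge-b'\}$ with $b'\ge1$, this contribution is at most $D_n^{b'}$, which tends to $D$. Thus $\bbE D\ge1$. Finally, $D_{n+1}=\sum_iT_i(D_n^{(i)}+V_iW_n^{(i)})$ gives $D=\sum_iT_iD^{(i)}$.
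\end{proof}

For the converse, let $Z$ be an adapted endogenous solution. Let $u_n,r_n,s_n$ be the functions of Section 3 for its law in the environment $\te^n\om$. Define
\begin{align*}
\cL_nf&:=E_\om\sum_{|v|=n}f(V(v))\prod_{w\ne v}(1-u_n(V(w))),\\
\cK_nf(x)&:=E_{\te^n\om}\sum_if(x+V_i)\prod_{j\ne i}(1-u_{n+1}(x+V_j)).
\end{align*}
By (\ref{eq:fix}), $\cL_{n+1}=\cL_n\cK_n$. The description in terms of Poisson variables shows that $\cK_nr_{n+1}=r_n$ and $\cK_ns_{n+1}\le s_n$. Therefore
\[
\cL_nr_n=r_\om(0)>0,\qquad\text{and}\qquad a_n:=\cL_ns_n\in[0,1]\ \text{ is nonincreasing in }n.
\]
We first show that the $a_n$ have to compensate for any negative drift. We then show that they are bounded by the influences of single coordinates of $\om$, which are too small for this. Below, $C$ denotes constants which do not depend on $\om$, $n$ or $\ell$.

\begin{lemma}\label{lem:drift}
If $m\equiv1$, then $r_\om(0)\sum_{n<\ell}d(\om_n)\ge-1-C\sum_{n<\ell}a_n$ for all $\ell$.
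\end{lemma}
\begin{proof}
Let $J_n$ be the value of $\cL_n$ at the function $x\mapsto xr_n(x)$. Then $J_0=0$ and $J_\ell\ge-E_\om\sum_{|v|=\ell}e^{-V(v)}=-1$. Moreover, $J_{n+1}-J_n=d(\om_n)r_\om(0)+\cL_ne_n$, where
\[
e_n(x):=E_{\te^n\om}\sum_i(V_i-d(\om_n))\,r_{n+1}(x+V_i)\prod_{j\ne i}(1-u_{n+1}(x+V_j)).
\]
If $r_{n+1}(x+V_i)\prod_{j\neq i}(\cdots)$ is replaced by $e^{-V_i}r_{n+1}(x)$, then this expectation vanishes. By (\ref{eq:der}) and (B), the replacement causes an error of at most $C(s_{n+1}(x)+u_{n+1}(x)^2)$.

A Poisson variable with mean $z$ is at least $2$ with probability at least $(1-e^{-z/2})^2\ge(1-e^{-z})^2/4$. By Jensen's inequality, $u_{n+1}^2\le4s_{n+1}$. Also, $s_n(x)\ge P_{\te^n\om}(N\ge1)\,s_{n+1}(x+R)$, and $P_{\te^n\om}(N\ge1)\ge e^{-R}/N_0$ because $m\equiv1$. So $s_{n+1}\le Cs_n$. Hence $|e_n|\le Cs_n$, and summation over $n$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:nec}
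If there is an adapted endogenous solution, then $m\equiv1$ and $d\equiv0$.
\end{lemma}
\begin{proof}
Suppose not. As $\La(1)=\La'(1)=0$, either $m$ is not constant (Case 1), or $m\equiv1$ and $d$ is not constant (Case 2). Choose $\ka_0>0$ and sets $\Xi^+,\Xi^-\subset\Xi$ of probabilities $p^+,p^->0$ such that the values of $m$, respectively $d$, on $\Xi^+$ exceed those on $\Xi^-$ by at least $\ka_0$.

Let $\om_n\in\Xi^+$, and let $\tilde\om$ arise from $\om$ by replacing $\om_n$ with an element of $\Xi^-$. This changes neither $u_{n+1}$ nor the law of the first $n$ generations. Write $\tilde u_n:=u_{\te^n\tilde\om}$.

\emph{Step 1: The effect on $u_n$.} By (B), whenever $u_{n+1}(x)$ is below a suitable constant, we have $u_n(x),\tilde u_n(x)\le1/2$ and
\[
\zeta(x):=\log\frac{1-\tilde u_n(x)}{1-u_n(x)}=\big(E_{\te^n\om}-E_{\te^n\tilde\om}\big)\sum_iu_{n+1}(x+V_i)+O(u_{n+1}(x)^2).
\]
By (\ref{eq:tail}), $u_{n+1}(x)^2\le K_{3/4}(\te^{n+1}\om)^2e^{-3x/2}$. We apply Proposition \ref{prop:rv} with a small $\eta$, and we may assume that $\de<1/2$.

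In Case 1, take $f=u$ in that proposition. For $x\ge x_0(\te^{n+1}\om)$,
\[
E_{\te^n\om}\sum_iu_{n+1}(x+V_i)=m(\om_n)u_{n+1}(x)+O\big(\eta u_{n+1}(x)+e^{-(1+\de)x}\big).
\]
Here $e^{-(1+\de)x}=o(u_{n+1}(x))$, since $e^xu_{n+1}(x)$ is increasing. In Case 2, take $f=s$ and use $e^yu(x+y)-u(x)=\int_0^ye^zs(x+z)\,dz$, which follows from (\ref{eq:der}). This gives
\[
E_{\te^n\om}\sum_iu_{n+1}(x+V_i)=u_{n+1}(x)+d(\om_n)s_{n+1}(x)+O\big(\eta s_{n+1}(x)+e^{-(1+\de)x}\big).
\]
The same expansions hold for $\tilde\om$. Note also that $u_n\le Cu_{n+1}$ and $\cK_ns_{n+1}\le Cs_{n+1}$.

Hence there are constants $\ka\in(0,1)$ and $x_1\ge0$, and a set $A$ of positive measure which depends only on the coordinates with nonnegative index, with the following property. If $\te^{n+1}\om\in A$ and $x\ge x_1$, then $u_n(x)\le1/2$ and $\zeta(x)\ge\ka f(x)-g(x)$, where
\[
(f,g):=(u_n,\,0)\ \text{ in Case 1},\qquad (f,g):=(\cK_ns_{n+1},\,Ce^{-(1+\de)x})\ \text{ in Case 2}.
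\]
In both cases $0\le f\le u_n$.

\emph{Step 2: The effect on $u_\om(0)$.} Let $\te^{n+1}\om\in A$. Set $\Pi:=\prod_{|v|=n}(1-u_n(V(v)))$, and define $\tilde\Pi$ in the same way with $\tilde u_n$. Put $\ep_n:=2$ if $\min_{|v|=n}V(v)<x_1$, and $\ep_n:=\min(2,\sum_{|v|=n}g(V(v)))$ otherwise. Then
\[
\tilde\Pi-\Pi\ge\frac\ka2\sum_{|v|=n}f(V(v))\prod_{w\ne v}(1-u_n(V(w)))-\ep_n .
\]
Indeed, if $\ep_n=2$, this holds because $\tilde\Pi-\Pi\ge-1$ and the sum is at most $1$. Otherwise it follows from $\tilde\Pi-\Pi\ge\Pi\sum_v\zeta(V(v))$ and Step 1. Taking expectations,
\begin{equation}\label{eq:infl}
u_\om(0)-u_{\tilde\om}(0)\ge\tfrac\ka2\,\cL_nf-E_\om\ep_n .
\end{equation}

\emph{Step 3: Bessel's inequality.} The function $\chi:=p^-\1_{\Xi^+}-p^+\1_{\Xi^-}$ has mean zero. So the functions $\chi(\om_n)\1_A(\te^{n+1}\om)$, $n\ge0$, are orthogonal, and they are bounded by $1$. Their inner products $I_n$ with $u_\om(0)$ therefore satisfy $\sum_nI_n^2\le1$. On the other hand, if $\tilde\om_n$ is an independent copy of $\om_n$, then $I_n$ is the integral of $u_\om(0)-u_{\tilde\om}(0)$ over $\{\om_n\in\Xi^+,\ \tilde\om_n\in\Xi^-,\ \te^{n+1}\om\in A\}$. With $A':=\{\om:\om_0\in\Xi^+,\ \te\om\in A\}$, it follows from (\ref{eq:infl}) that
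\begin{equation}\label{eq:I}
I_n\ge\frac{\ka p^-}2\int\1_{A'}(\te^n\om)\,\cL_nf\,dP-\bbE\ep_n .
\end{equation}

In Case 1, $\cL_nf\ge\cL_nr_n=r_\om(0)$, and $\bbE\ep_n\to0$ by Lemma \ref{lem:min}. By the ergodic theorem, the Ces\`aro means of $I_n$ have a positive lower limit. This contradicts $I_n\to0$.

In Case 2, $\cL_nf=a_{n+1}$ and $\ep_n\le C\min(1,\sum_{|v|=n}e^{-(1+\de)V(v)})$. So (\ref{eq:bar}) with $b=\log\ell$ gives $\sum_{n<\ell}\bbE\ep_n=O(\ell^\de)=o(\sqrt\ell)$. Square summability gives $\sum_{n<\ell}|I_n|=o(\sqrt\ell)$. By (\ref{eq:I}),
\[
\ell^{-1/2}\sum_{n<\ell}a_{n+1}\1_{A'}(\te^n\om)\to0\quad\text{in }L^1(P).
\]
By the ergodic theorem, the partial sums of $\1_{A'}(\te^n\om)-P(A')/2$ are a.s.\ bounded from below. As $(a_n)$ is nonincreasing and lies in $[0,1]$, summation by parts shows that the partial sums of $a_{n+1}(\1_{A'}(\te^n\om)-P(A')/2)$ are a.s.\ bounded from below as well. Hence $\ell^{-1/2}\sum_{n<\ell}a_n\to0$ in probability.

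By Lemma \ref{lem:drift}, the probability that $\sum_{n<\ell}d(\om_n)\le-\sqrt\ell$ now tends to zero. But the $d(\om_n)$ are independent, identically distributed, bounded, centered and not constant. This contradicts the central limit theorem.
\end{proof}

\begin{theorem}\label{th:iid}
Consider an independent environment with non-lattice weights. If $\al$ exists and $\La'(\al)=0$, assume in addition that (B) holds. Then there is a nontrivial fixed point if and only if $\al$ exists, $m_\om(\al)=1$ a.s., and one of the following holds.
\begin{enumerate}
\item $\int m'_\om(\al)\,dP<0$.
\item $m'_\om(\al)=0$ a.s.
\end{enumerate}
The nontrivial fixed points are then precisely $\varphi_\om(t)=E_\om\exp(-ct^\al Z)$ with $c>0$, where $Z=W$ in the first case and $Z=\lim_n\sum_{|v|=n}V(v)e^{-\al V(v)}$ in the second.
\end{theorem}
\begin{proof}
By Theorem \ref{th:none}, we may assume that $\al$ exists. Let $\La'(\al)<0$. If $m_\om(\al)=h(\om)/h(\te\om)$, then the random walk $\log M_n(\al)$ is tight, which forces $m_\om(\al)=1$ a.s. So the assertion follows from Theorem \ref{th:reg}. If $\La'(\al)=0$, pass to the weights $T_i^\al$. Necessity then follows from Proposition \ref{prop:endo} and Lemma \ref{lem:nec}, sufficiency from Lemma \ref{lem:D}, and uniqueness from Theorem \ref{th:uni}.
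\end{proof}

\begin{remark}
Let $N=2$, and let $T_1,T_2$ be independent with mean $1/2$ and a common density which is supported on a compact subset of $(0,\infty)$. Then $E\sum_iT_i\log T_i$ can take any value larger than $-\log2$. Choose two densities for which it equals $\ep$ and $-\ep$, respectively. Each of the two constant environments has a nontrivial fixed point. Now use the second density with probability $q$, independently in each generation. Then $m_\om(1)=1$ and $\La'(1)=(1-2q)\ep$. By Theorem \ref{th:iid}, there is a nontrivial fixed point for $q>1/2$, but none for $q=1/2$.
\end{remark}

\end{document}
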